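\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\coker}{\operatorname{coker}}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Universality for nearly-symmetric matrices]{Local and Global Universality for Sparse Nearly-Symmetric Matrices}
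\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cokernels of random $n\times n$ integer matrices $X$ for which $X-X^\intercal$ is a prescribed matrix $C$, and whose entries on and above the diagonal are independent and $\alpha$-balanced. For every $C$, we find the asymptotic law of the cokernel at finitely many primes under the optimal condition $n\alpha-\log n\to\infty$, and we classify the possible limits. We then prove universality at all primes simultaneously and compute the probability that the cokernel is cyclic. For entries of at most exponential size, this holds once $\alpha$ is a large constant multiple of $(\log n)/n$, which is optimal up to the constant. The entries need not be identically distributed. The global result is new even for symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

The Cohen-Lenstra distribution \cite{CL} weights a finite abelian $p$-group $G$ by $1/|\Aut(G)|$. Wood showed that it governs the $p$-part of the cokernel of a large matrix with independent entries \cite{W19}, and that symmetric matrices obey a different universal law, the sandpile distribution \cite{W17}. Gorokhovsky \cite{G} studied the following model, which lies between the two.

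\begin{definition}
Let $R=\Z$ or $\Z_p$, and let $0<\alpha\le 1/2$. A random element of $R$ is \textit{$\alpha$-balanced} if it lies in any given residue class modulo any prime of $R$ with probability at most $1-\alpha$. Given an alternating matrix $C$, an \textit{$\alpha$-balanced $C$-symmetric matrix} is a random matrix $X$ with $X-X^\intercal=C$ whose entries $X_{ij}$, $i\le j$, are independent and $\alpha$-balanced.
\end{definition}

The main theorem of \cite{G} says that, over $\Z_p$ and for fixed $\alpha$, the cokernel converges to the Cohen-Lenstra distribution when the rank of $C$ modulo $p$ tends to infinity. That paper leaves two questions open: what the limit is when the rank stays bounded, and whether convergence over $\Z$ is strong, meaning that it holds at all primes at once. We answer both, and we allow $\alpha$ to tend to zero.

We first describe the limits. An alternating matrix $C$ over $R$ is congruent to a direct sum of a zero matrix and blocks $\left(\begin{smallmatrix}0&c_i\\-c_i&0\end{smallmatrix}\right)$ with $c_1\mid c_2\mid\cdots$. Extend this sequence by zeros. The \textit{$p$-type} $\nu_p(C)$ is the sequence of $p$-adic valuations of the $c_i$. It lies in the space $\mathcal T$ of nondecreasing sequences in $\{0,1,\dots,\infty\}$, which is compact under termwise convergence. For $\nu\in\mathcal T$, Proposition~\ref{prop:laws} gives a random finite abelian $p$-group $\Gamma^{(p)}_\nu$, unique in law, with
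\begin{equation}\label{eq:moments}
\E[\#\Sur(\Gamma^{(p)}_\nu,G)]=M_\nu(G):=\sum_{\omega}\prod_{i\ge1}\frac1{|p^{\nu_i}\omega(G)|}
\end{equation}
for all finite abelian $p$-groups $G$. Here $p^\infty=0$, and $\omega$ runs over the alternating forms on $G$, viewed as maps $G\to\Hom(G,\Q/\Z)$. The type $(0,0,\dots)$ has moments $1$ and gives the Cohen-Lenstra distribution. The type $(\infty,\infty,\dots)$ has moments $|\wedge^2G|$ and gives the sandpile distribution. Put $\Gamma_C=\prod_p\Gamma^{(p)}_{\nu_p(C)}$, with independent factors indexed by the primes of $R$. We write $A_P$ for the part of a group $A$ at a set of primes $P$.

\begin{theorem}\label{thm:local}
Let $R=\Z$ or $\Z_p$, and let $P$ be a finite set of primes of $R$. Let $C_n$ be any $n\times n$ alternating matrix over $R$, and let $X_n$ be an $\alpha_n$-balanced $C_n$-symmetric matrix. If $n\alpha_n-\log n\to\infty$, then
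\[
d_{\rm TV}\big(\coker(X_n)_P,\ (\Gamma_{C_n})_P\big)\to0.
\]
The law of $\coker(X_n)_P$ converges if and only if $\nu_p(C_n)$ converges for each $p\in P$, and different limiting types give different limiting laws.
\end{theorem}

The main theorem of \cite{G} is the case of fixed $\alpha$ and limiting type $(0,0,\dots)$. The other limits found there correspond to constant sequences $\nu$. Coranks of uniform $C$-symmetric matrices over finite fields are studied in \cite{GL}. For $C_n=0$, Jung, Lee and Yu \cite{JLY} proved the theorem when $\alpha_n=c(\log n)/n$ with fixed $c>1$. Shen \cite{S1,S2} reached the condition $n\alpha_n-\log n\to\infty$ for matrices without symmetry.

Our main theorem treats all primes at once. The cokernel itself cannot converge in total variation, since it is typically finite while $\Gamma_C$ is almost surely infinite. As in the work of Nguyen and Wood \cite{NW22,NW25}, one cyclic factor has to be set aside. If $A$ is a product of finite abelian $p$-groups, one for each prime, let $A^\flat$ be obtained by deleting one largest cyclic summand from each of them. For finite $A$, this deletes the largest invariant factor.

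\begin{theorem}\label{thm:global}
There is an absolute constant $c>0$ with the following property. Let $C_n$ be any $n\times n$ alternating integer matrix, and let $X_n$ be an $\alpha_n$-balanced $C_n$-symmetric matrix. Suppose that, with probability $1-o(1)$, all entries of $X_n$ have absolute value at most $B_n$, where $B_n\ge3$ and
\begin{equation}\label{eq:hyp}
\log(n\log B_n)\le c\min\{n\alpha_n,\ n^{1/4}\}.
\end{equation}
Then $\coker(X_n)$ is finite with probability $1-o(1)$, and for every finite set of primes $P$,
\[
d_{\rm TV}\Big(\big(\coker(X_n)_P,\coker(X_n)^\flat\big),\ \big((\Gamma_{C_n})_P,\Gamma_{C_n}^\flat\big)\Big)\to0.
\]
In particular, if $C_n$ has rank $2r_{n,p}$ modulo $p$, then
\[
\PP[\coker(X_n)\text{ is cyclic}]=\prod_p\gamma_p(r_{n,p})+o(1),
\]
where
\[
\gamma_p(r)=\left(1+\frac{p-p^{-2r}}{(p-1)^2}\right)\prod_{k=1}^\infty(1-p^{1-2k})\prod_{k=1}^r(1-p^{-2k}).
\]
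\end{theorem}

For entries bounded by $e^n$, condition \eqref{eq:hyp} asks only that $\alpha_n\ge(2/c)(\log n)/n$. For fixed $\alpha$, it allows entries as large as $\exp(\exp(cn^{1/4}/2))$. The condition involving $n\alpha_n$ is optimal up to the constant: the theorem is false with $c=7$ (Example~\ref{ex:size}).

The closest earlier results are due to Nguyen and Wood. They proved global universality for matrices without symmetry whose entries are i.i.d.\ and $n^{-1+\epsilon}$-balanced \cite{NW22}, and for symmetric matrices whose entries are i.i.d.\ copies of one fixed balanced variable $\xi$ \cite{NW25}. (The latter result is stated without a tail condition. Theorem~\ref{thm:global} covers a fixed $\xi$ whenever $\E[(\log\log(3+|\xi|))^8]<\infty$.) Jung, Lee and Yu \cite{JLY} ask for the threshold for global universality. Theorem~\ref{thm:global} finds its order of magnitude for symmetric and $C$-symmetric matrices. We do not find the sharp constant, and we do not know whether the term $n^{1/4}$ in \eqref{eq:hyp} can be removed.

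Theorem~\ref{thm:global} follows from Theorem~\ref{thm:local} and the next estimate.

\begin{theorem}\label{thm:tail}
There is an absolute constant $c'>0$ with the following property. Let $X$ be an $\alpha$-balanced $C$-symmetric $n\times n$ integer matrix with entries bounded in absolute value by $B\ge3$, and suppose $\log(n\log B)\le c'\min\{n\alpha,n^{1/4}\}$. Then for every integer $y\ge5000$,
\[
\PP[\det X=0,\text{ or }\coker(X)_p\text{ is not cyclic for some }p>y]\le\frac3y+\frac1n.
\]
\end{theorem}

We follow \cite{NW22,NW25} in dividing the primes into small, moderate and large ones, and in tracking the primes that divide a minor as the matrix is exposed. The estimates for moderate and large primes are different from theirs. At moderate primes we bound the expected size of the kernel, which removes the need for quadratic Littlewood-Offord theory. At large primes we compare the matrix with one having independent rows, and we sort all primes into a small number of classes that can be counted together.

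Section~\ref{sect:notation} fixes notation, and Section~\ref{sect:background} collects known tools. Section~\ref{sect:local} proves Theorem~\ref{thm:local} and computes $\gamma_p(r)$. Section~\ref{sect:moderate} treats moderate primes. Section~\ref{sect:large} treats large primes and proves Theorems~\ref{thm:global} and~\ref{thm:tail}. Section~\ref{sect:examples} gives examples, including those that show sharpness.

\section{Notation and Terminology}\label{sect:notation}

We write $[n]=\{1,\dots,n\}$, $\mathbf e(t)=e^{2\pi it}$, and $\avg$ for the uniform average over a finite set. The total variation distance $d_{\rm TV}$ is taken between laws on isomorphism classes. For an $n\times n$ matrix $X$ over $R$, we set $\coker(X)=R^n/XR^n$. For a finitely generated $R$-module $A$, we set $A_p=A\otimes_R\Z_p$ and $A_P=\prod_{p\in P}A_p$. For $\Gamma_C$, the same notation denotes the corresponding factors. The dual of a finite abelian group $G$ is $\widehat G=\Hom(G,\Q/\Z)$.

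Throughout, $\lambda=\alpha(1-\alpha)$ and $\mu=\lambda/4$. We also put $\kappa(s)=(1+e^{-2\lambda s})/2=e^{-\lambda s}\cosh(\lambda s)$. This function is decreasing, and
\begin{equation}\label{eq:kappa}
\kappa(s)\le e^{-\lambda s+\lambda^2s^2/2},\qquad \kappa(s)\le e^{-\min\{1,\lambda s\}/2}.
\end{equation}

\section{Background on the Moment Method and Fourier Expansions}\label{sect:background}

We use the moment method in the following form.

\begin{theorem}[{\cite[Theorem 8.3]{W17}, \cite[Theorem 3.1]{W19}}]\label{thm:wood}
Let $\mathcal A$ be the set of isomorphism classes of finite abelian groups of exponent dividing $a$. Let $A_n$ be random elements of $\mathcal A$ such that $\E[\#\Sur(A_n,G)]\to M(G)\le|\wedge^2G|$ for every $G\in\mathcal A$. Then the laws of $A_n$ converge pointwise to a probability measure on $\mathcal A$. This measure has moments $M(G)$ and depends only on them.
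\end{theorem}

Moments can be written as exponential sums, as in \cite[Section 2]{JLY}. Let $G$ be a finite $R$-module and $V=G\oplus\widehat G$. For $z=(g,\chi)$ and $z'=(g',\chi')$ in $V$, put
\[
Q(z)=\chi(g),\qquad\langle z,z'\rangle=\chi(g')+\chi'(g).
\]
This pairing is symmetric and perfect, so $|H||H^\perp|=|G|^2$ for every subgroup $H\le V$. A map $\coker(X)\to G$ is a tuple $(g_i)\in G^n$ with $\sum_iX_{ij}g_i=0$ for all $j$. Detect the $j$th equation with a character $\chi_j$, and write $z_i=(g_i,\chi_i)$. If $X-X^\intercal=C$, this gives
\begin{equation}\label{eq:fourier}
\#\Hom(\coker(X),G)=\frac1{|G|^n}\sum_{z\in V^n}\mathbf e\Big(\sum_iX_{ii}Q(z_i)+\sum_{i<j}X_{ij}\langle z_i,z_j\rangle-\sum_{i<j}C_{ij}\chi_i(g_j)\Big).
\end{equation}
Surjections are counted by the terms in which the $g_i$ generate $G$.

For a random $\xi\in R$, let $D_\xi(t)=\frac12(1-|\E[\mathbf e(\xi t)]|^2)$, so that $|\E[\mathbf e(\xi t)]|\le e^{-D_\xi(t)}$. If the $X_{ij}$ with $i\le j$ are independent, the expectation of the summand in \eqref{eq:fourier} has absolute value at most
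\[
W(z):=\exp\Big(-\sum_iD_{X_{ii}}(Q(z_i))-\sum_{i<j}D_{X_{ij}}(\langle z_i,z_j\rangle)\Big)\le1.
\]
The next lemma is a variant of \cite[Lemma 2.6]{S2}.

\begin{lemma}\label{lem:damping}
Let $\theta_1,\dots,\theta_s$ be nonzero characters of a finite abelian group $H$. Let $\xi_1,\dots,\xi_s$ be $\alpha$-balanced at the primes dividing $|H|$. Then
\[
\avg_{x\in H}\exp\Big(-\sum_lD_{\xi_l}(\theta_l(x))\Big)\le\kappa(s).
\]
\end{lemma}
\begin{proof}
Let $\eta$ be the difference of two independent copies of $\xi_l$, and let $q$ be a prime dividing the order of $\theta_l$. Then $\PP[q\nmid\eta]\ge2\lambda$. Hence $D_{\xi_l}(\theta_l(x))\ge\lambda u_l(x)$, where
\[
u_l(x)=\E[1-\cos(2\pi\eta\theta_l(x))\mid q\nmid\eta].
\]
The function $\sum_lu_l$ takes values in $[0,2s]$ and has mean $s$ on $H$. The claim follows from the convexity of $u\mapsto e^{-\lambda u}$.
\end{proof}

We will use two consequences. First, fix $H\le V$, $S\subset[n]$ and $z_S=(z_i)_{i\in S}$, with at least $s$ of these $z_i$ outside $H^\perp$. Keeping only the factors of $W$ that join $S$ to its complement gives
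\begin{equation}\label{eq:star}
\sum_{z_j\in H\ (j\notin S)}W(z)\le\big(|H|\kappa(s)\big)^{n-|S|}.
\end{equation}
Second, if the $\xi_l$ are independent and $v_1,\dots,v_s\in\F_p$ are nonzero, then Fourier inversion gives
\begin{equation}\label{eq:row}
\PP\Big[\sum_l\xi_lv_l=0\Big]\le\kappa(s).
\end{equation}

\begin{definition}
A \textit{two-point matrix} is a random integer matrix with $X_{ii}=a_{ii}$ and $X_{ij}=a_{ij}+d_{ij}\beta_{ij}$ for $i\ne j$. Here the $a_{ij}$ are fixed integers, the $d_{ij}=d_{ji}$ are fixed nonzero integers, and the $\beta_{ij}=\beta_{ji}$, $i<j$, are independent Bernoulli variables of mean $\alpha$. A prime is \textit{admissible} if it divides no $d_{ij}$. As a notational convention, $d_{ii}=1$.
\end{definition}

The following reduction is that of \cite[Lemma 2.1]{Lee} and \cite[Lemma 2.5]{S2}.

\begin{lemma}\label{lem:twopoint}
Let $p$ be a prime. An $\alpha$-balanced $C$-symmetric integer matrix is a mixture of two-point matrices for which $p$ is admissible. The parameters of different pairs $\{i,j\}$ are chosen independently, and each entry takes values in the support of the original entry.
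\end{lemma}
\begin{proof}
Consider the polytope of laws on $\F_p$ with all masses at most $1-\alpha$. A vertex has at most one mass strictly between $0$ and $1-\alpha$, so it has the form $(1-\alpha)\delta_x+\alpha\delta_y$ with $x\neq y$. For $i<j$, write the law of $X_{ij}$ modulo $p$ as a mixture of vertices. Then lift $x$ and $y$ using the conditional laws of $X_{ij}$ on these two classes. Finally, condition on the diagonal.
\end{proof}

\section{Limit Laws at Finitely Many Primes}\label{sect:local}

\begin{proposition}\label{prop:moments}
In the setting of Theorem~\ref{thm:local}, every finite $R$-module $G$ satisfies
\[
\E[\#\Sur(\coker(X_n),G)]=\prod_{p\mid|G|}M_{\nu_p(C_n)}(G_p)+o(1).
\]
\end{proposition}
\begin{proof}
Constants in this proof may depend on $G$. By decreasing $\alpha$ we may assume $n\alpha\le2\log n$, so that $n\lambda-\log n\to\infty$. Call $z\in V^n$ \textit{null} if all $Q(z_i)$ and all $\langle z_i,z_j\rangle$ vanish.

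Suppose $z$ is null and the $g_i$ generate $G$. The subgroup $H$ generated by the $z_i$ satisfies $Q|_H=0$ and $H\subset H^\perp$, so $|H|\le|G|$. Since $H$ surjects onto $G$, it is the graph of an alternating form $\omega\colon G\to\widehat G$. Conversely, each $\omega$ and each generating tuple $g$ give such a $z$. All but an $O(2^{-n})$ fraction of tuples generate $G$. So the null terms of \eqref{eq:fourier} contribute
\[
\sum_\omega\avg_{g\in G^n}\mathbf e\Big(-\sum_{i<j}C_{ij}\,\omega(g_i)(g_j)\Big)+O(2^{-n})
\]
to the number of surjections. The average is unchanged when $C$ is replaced by a congruent matrix. In normal form it equals
\[
\prod_i\avg_{x,y\in G}\mathbf e(-c_i\,\omega(x)(y))=\prod_i|c_i\,\omega(G)|^{-1}.
\]
Splitting $G$ into its $p$-parts gives the stated main term.

It remains to show that $|G|^{-n}\sum W(z)\to0$, where the sum is over non-null $z$. Choose $0<\delta\le1/(2|V|)$ so small that $\sum_{s\le|V|\delta n}\binom ns|V|^s\le e^{n/8}$. Given $z$, let $H$ be generated by the elements that occur at least $\delta n$ times among the $z_i$. Let $S=\{i:z_i\notin H\}$, so $|S|\le|V|\delta n$. There is a constant $b>0$ such that $D_{X_{ij}}(t)\ge b\lambda$ for each nonzero $t$ of order dividing $|G|$. We consider four cases.

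\textit{Case 1: $H\not\subset H^\perp$.} Two of the frequent elements, possibly equal, pair nontrivially. Thus $W(z)\le\exp(-b\lambda\binom{\lceil\delta n\rceil}2)$. As $\lambda n\to\infty$, these terms contribute $o(1)$.

\textit{Case 2: $H\subsetneq H^\perp$.} Then $|H|$ is a proper divisor of $|G|$. Counting the vectors $z$ shows that they contribute $O(2^{-n}e^{n/8})$.

\textit{Case 3: $H=H^\perp$ and $S=\emptyset$.} Since $z$ is not null, $Q$ does not vanish on $H$. The diagonal factors of $W$ bound the contribution of each such $H$ by $(1-(1-e^{-b\lambda})/|G|)^n=o(1)$.

\textit{Case 4: $H=H^\perp$ and $S\ne\emptyset$.} By \eqref{eq:star}, each $H$ contributes at most
\[
\sum_{1\le s\le|V|\delta n}\binom ns|G|^s\kappa(s)^{n-s}.
\]
We apply \eqref{eq:kappa}. For $s\le n^{2/3}$, the summand is at most $(|G|ne^{-\lambda n+o(1)})^s$. For $n^{2/3}<s\le1/\lambda$, it is at most $(e|G|n^{1/3}e^{-(\lambda n-1)/2})^s$. Both bases tend to zero. The terms with $s>1/\lambda$ sum to at most $e^{n/8}e^{-n/4}$.
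\end{proof}

\begin{proposition}\label{prop:laws}
For each $\nu\in\mathcal T$, there is a unique law on finite abelian $p$-groups with moments \eqref{eq:moments}. The map from $\nu$ to this law is injective and is continuous in total variation.
\end{proposition}
\begin{proof}
Each product in \eqref{eq:moments} is continuous in $\nu$. Indeed, if $p^{\nu_i}\omega=0$ for some $i$, then the product is constant near $\nu$. Otherwise it is zero at $\nu$, and for any $i$ it is at most $2^{-i}$ near $\nu$. Also $M_\nu(G)\le|\wedge^2G|$.

Choose $C_n$ over $\Z_p$ with $\nu_p(C_n)\to\nu$, and let $X_n$ be a Haar-random $C_n$-symmetric matrix. By Proposition~\ref{prop:moments} and Theorem~\ref{thm:wood}, the group $\coker(X_n)\otimes\Z/p^k\Z$ has a limiting law for each $k$. These laws are compatible, so they define a random finitely generated $\Z_p$-module with moments $M_\nu$. Its law is unique by Theorem~\ref{thm:wood}. Since $M_\nu(\Z/p^k\Z)=1$, it surjects onto $\Z/p^k\Z$ with probability at most $1/(p^k-p^{k-1})$. Hence it is almost surely finite.

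Whether a finitely generated $\Z_p$-module is isomorphic to a given finite group is decided modulo a fixed power of $p$. So Theorem~\ref{thm:wood} turns convergence of moments to $M_\nu$ into pointwise convergence of laws on finite $p$-groups, and therefore into convergence in total variation. This proves continuity.

For injectivity, put $s_k=\sum_i\max\{k-\nu_i,0\}\in[0,\infty]$. Then
\[
M_\nu\big((\Z/p^a\Z)^2\big)=1+\sum_{k=1}^a(p^k-p^{k-1})p^{-2s_k},
\]
so the law determines every $s_k$. As long as $s_{k-1}$ is finite, $s_k-s_{k-1}=\#\{i:\nu_i<k\}$. These counts, up to and including the first infinite one if there is one, determine the nondecreasing sequence $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Every subsequence has a further subsequence along which $\nu_p(C_n)$ converges, say to $\nu^{(p)}$, for all $p\in P$. Along it, the moments of both $\coker(X_n)_P$ and $(\Gamma_{C_n})_P$ converge to those of $\prod_{p\in P}\Gamma^{(p)}_{\nu^{(p)}}$. As in the preceding proof, both laws then converge in total variation to the law of this product. This proves the first claim. The others follow from Proposition~\ref{prop:laws} and the compactness of $\mathcal T$.
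\end{proof}

\begin{proposition}\label{prop:cyclic}
If exactly $r\le\infty$ terms of $\nu$ are zero, then $\Gamma^{(p)}_\nu$ is cyclic with probability $\gamma_p(r)$. Moreover, $\gamma_p(r)\ge1-1/(p^2-1)$.
\end{proposition}
\begin{proof}
Let $k$ be the rank of $\Gamma^{(p)}_\nu$, and set $\Phi(x)=\E\big[\prod_{i=0}^{k-1}(1-xp^i)\big]$. The $q$-binomial theorem gives
\[
\Phi(x)=\sum_{d\ge0}(-x)^dp^{\binom d2}\frac{M_\nu(\F_p^d)}{|\mathrm{GL}_d(\F_p)|}.
\]
The alternating forms of rank $2s$ on $\F_p^{2s+b}$ form one orbit, with stabilizer of order $p^{2sb}|\mathrm{Sp}_{2s}(\F_p)||\mathrm{GL}_b(\F_p)|$. Each contributes $p^{-2rs}$ to the moment, read as $1$ when $s=0$. Hence Euler's identities give
\[
\Phi(x)=\sum_{b\ge0}\frac{(-x)^b}{\prod_{i=1}^b(p^i-1)}\sum_{s\ge0}\frac{(x^2p^{-2r-2})^s}{\prod_{i=1}^s(1-p^{-2i})}=\frac{\prod_{i\ge1}(1-xp^{-i})}{\prod_{i>r}(1-x^2p^{-2i})}.
\]
For $|x|\le1$ these sums converge absolutely, which justifies the expansion. Now $\Phi(1)=\PP[k=0]$ and $\Phi(1/p)=\PP[k=0]+(1-1/p)\PP[k=1]$. Solving gives $\PP[k\le1]=\gamma_p(r)$. The inequality follows from $\E[p^k-1]=M_\nu(\F_p)=1$.
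\end{proof}

\section{Counting Vectors and Moderate Primes}\label{sect:moderate}

From here through Proposition~\ref{prop:large}, $X$ is a two-point matrix of size $n\ge3$ and $p$ is an admissible prime. We fix a parameter $\Lambda$ with
\begin{equation}\label{eq:H}
\log n\le\Lambda,\qquad K\Lambda\le\mu n\le n^{1/4}.
\end{equation}
Here $K$ is a sufficiently large absolute constant, chosen after all other constants. Implied constants are absolute and do not depend on $K$. Note that \eqref{eq:H} forces $n$ to be large, and that $\Lambda/\mu\le n/K$.

For $t\in\F_p$, let $h(t)=1-\cos(2\pi t/p)$. Then $\sqrt h$ is subadditive, and $D_{X_{ij}}(t/p)=\lambda h(d_{ij}t)$ for $i\neq j$. Let $V$ be either $\F_p$ with the pairing $xy$, or $\F_p^2$ with the pairing $x_1y_2+x_2y_1$. For $z\in V^n$, $j\in[n]$ and $y\in V$, define
\[
\cE_z(j,y)=\mu\sum_{i=1}^nh(d_{ij}\langle z_i,y\rangle),\qquad \rho_j(z)=\avg_{y\in V}e^{-\cE_z(j,y)},\qquad\rho(z)=\avg_{j\in[n]}\rho_j(z).
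\]
One should think of $\rho(z)$ as the probability that a typical row annihilates $z$. Replacing coordinates of $z$ by zero can only increase it.

The next lemma shows that few vectors have large $\rho$. Its proof uses the level sets of Hal\'asz \cite{Hal} and a sampling argument in the spirit of \cite{CMMM}. Counting results of this kind for i.i.d.\ entries appear in \cite{FJLS,CMMM}.

\begin{lemma}\label{lem:count}
There is an absolute constant $K_0\ge4$ with the following property. Call $z\in V^n$ \emph{spread} if every proper subspace of $V$ omits $z_i$ for at least $K_0/\mu$ indices $i$. If $\Omega\subset V$ and $|\Omega|\le e^{12\Lambda}$, then
\[
\sum_z\rho(z)^n\le e^{-10n},
\]
where the sum is over spread $z\in\Omega^n$ with $\rho(z)\ge\max\{10/|V|,e^{-2\Lambda}\}$.
\end{lemma}
\begin{proof}
Put $\epsilon=e^{-14}$ and $k=\lceil90/\epsilon\rceil$. Choose an integer $m_0$ with $5e^{-m_0/4}\le\epsilon$, and let $K_0=k^2m_0$. Fix $z$ in the sum. Let $A_m=\{(j,y):\cE_z(j,y)\le m\}$, and let $a_m$ be its density in $[n]\times V$. We claim that some integer $m\ge1$ satisfies
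\begin{equation}\label{eq:level}
\rho(z)\le\epsilon\,e^{-m/K_0}a_m.
\end{equation}

Since $\rho(z)\le\sum_{m\ge1}e^{1-m}a_m$, some $m$ satisfies $\rho(z)\le5e^{-m/2}a_m$. In particular, $a_m\ge2/|V|$. If $m\ge m_0$, the claim follows. Suppose $m<m_0$. For a given $j$, the set $A=\{y:\cE_z(j,y)\le m\}$ is symmetric and contains $0$. On its $k$-fold sumset $kA$, subadditivity gives $\cE_z(j,\cdot)\le k^2m<K_0$. On a nonzero subspace $U$, the mean of $\cE_z(j,\cdot)$ is $\mu\#\{i:z_i\notin U^\perp\}\ge K_0$. So if $A\ne\{0\}$, then $kA$ is not the whole span of $A$. In that case the Cayley graph of $A$ contains a geodesic $0=x_0,x_1,\dots,x_k$. The sets $x_{3l}+A$ with $0\le3l<k$ are disjoint subsets of $kA$, so $|kA|\ge k|A|/3$. Averaging over $j$ gives
\[
a_{k^2m}\ge\tfrac k3\big(a_m-1/|V|\big)\ge\tfrac k6a_m\ge\tfrac k{30}\rho(z).
\]
Thus \eqref{eq:level} holds at the level $k^2m<K_0$, and the claim is proved.

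Now fix $m\ge1$ and a power $a$ of $1/2$. Let $\mathcal Z$ be the set of $z$ in the sum that satisfy \eqref{eq:level} and $a\le a_m<2a$. Only the $O(\Lambda)$ values $a\ge e^{-2\Lambda}$ can occur. Choose $N=\lceil500\Lambda\rceil$ independent uniform points $(j_l,y_l)\in[n]\times V$, and set
\[
T_i=\Big\{x\in\Omega:\ \avg_{l\in[N]}h(d_{ij_l}\langle x,y_l\rangle)\le\tfrac14\Big\}.
\]
Say that the sample \textit{captures} $z$ if $|T_i|\le4/a$ for all $i$, and $z_i\in T_i$ for all but at most $4m/\mu$ indices $i$. Any one sample captures at most $(4/a)^n(1+n|\Omega|)^{4m/\mu}$ vectors of $\Omega^n$.

We show that each $z\in\mathcal Z$ is captured with probability at least $a^N/2$. With probability at least $a^N$, the whole sample lies in $A_m$. Condition on this event. Markov's inequality then gives the second condition for capture. For the first, put $f_i(x)=\avg_{(j,y)\in A_m}h(d_{ij}\langle x,y\rangle)$. For uniform $(j,y)\in A_m$, the law of $d_{ij}y$ has all masses at most $1/(a|V|)$. By Parseval's identity, $\sum_x(1-f_i(x))^2\le1/a$. So $f_i(x)\le1/2$ for at most $4/a$ values of $x$. By Hoeffding's inequality, any other $x$ lies in $T_i$ with probability at most $e^{-N/32}$. Since $n|\Omega|e^{-N/32}\le1/2$, the first condition holds with probability at least $1/2$.

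Double counting and \eqref{eq:level} now give
\[
\sum_{z\in\mathcal Z}\rho(z)^n\le2a^{-N}(8\epsilon)^ne^{-mn/K_0}(1+n|\Omega|)^{4m/\mu}\le e^{O(\Lambda^2)}(8\epsilon)^ne^{-mn/(2K_0)}.
\]
Sum over $m$ and $a$, using $8\epsilon<e^{-11}$ and $\Lambda^2\le\sqrt n$.
\end{proof}

We apply this to the expected size of the kernel. Ferber \cite{Fer} estimated this quantity by Fourier analysis for symmetric sign matrices and much smaller primes.

\begin{proposition}\label{prop:moderate}
If $p$ is admissible and $5000\le p\le e^\Lambda$, then $\E[\#\Hom(\coker(X),\F_p)]\le3$. Hence $X$ has corank at least $k$ modulo $p$ with probability at most $3p^{-k}$.
\end{proposition}
\begin{proof}
Take $V=\F_p^2$. By \eqref{eq:fourier}, it suffices to show $p^{-n}\sum_zW(z)\le3$.

We begin with spread vectors. By Hoeffding's inequality and a union bound over $(j,y)$, for each $z$ there are indices $i_1,\dots,i_N$, with $N=O((\mu n)^2\Lambda)$ independent of $z$, such that
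\[
\Big|\cE_z(j,y)-\mu n\avg_{l\in[N]}h(d_{i_lj}\langle z_{i_l},y\rangle)\Big|\le\tfrac12\qquad\text{for all }j,y.
\]
Partition the spread vectors into cells according to the data $(i_l,z_{i_l})_l$. By \eqref{eq:H}, there are at most $(np^2)^N\le e^n$ cells. If $z$ and $z'$ lie in the same cell $\mathcal C$, then
\[
W(z)\le\prod_je^{1-\cE_z(j,z_j)}\le\prod_je^{2-\cE_{z'}(j,z_j)}.
\]
Write $W(\mathcal C)=\sum_{z\in\mathcal C}W(z)$. Summing over $z$ and using the AM-GM inequality gives
\[
W(\mathcal C)\le\big(e^2p^2\rho(z')\big)^n\qquad\text{for every }z'\in\mathcal C.
\]
If some $z'\in\mathcal C$ has $\rho(z')<10/p^2$, then $W(\mathcal C)\le(10e^2)^n\le(e^{-4}p)^n$. Otherwise, use $W(\mathcal C)\le|\mathcal C|$ and Lemma~\ref{lem:count} with $\Omega=V$ to get
\[
W(\mathcal C)^2\le\sum_{z'\in\mathcal C}\big(e^2p^2\rho(z')\big)^n\le(e^{-4}p)^{2n}.
\]
So the spread vectors contribute at most $e^{-3n}$.

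If $z$ is not spread, some line $H$ contains all but $s<K_0/\mu$ of its coordinates. For such $s$, \eqref{eq:kappa} gives $\kappa(s)\le e^{-\mu s/(2K_0)}$. Exactly two lines satisfy $H=H^\perp$. By \eqref{eq:star}, they contribute at most
\[
2\sum_{0\le s<K_0/\mu}\binom nsp^s\kappa(s)^{n-s}\le2\sum_{s\ge0}\big(e^{2\Lambda-\mu n/(4K_0)}\big)^s\le\tfrac52.
\]

For the other lines, $H\cap H^\perp=0$. Put $s_0=\lceil K_0/\mu\rceil$. There are $e^{O(n/K)}$ vectors with fewer than $2s_0$ nonzero coordinates, and they contribute at most $p^{-n}e^{O(n/K)}$. For each remaining vector, let $S$ consist of the indices of the coordinates outside $H$ and of $s_0$ nonzero coordinates in $H$. There are $e^{O(n/K)}$ choices of $(H,S,z_S)$. By \eqref{eq:star}, each contributes at most $\kappa(s_0)^{n/2}\le e^{-n/4}$. The total of all contributions is less than $3$.
\end{proof}

\section{Large Primes}\label{sect:large}

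We keep the setting of Section~\ref{sect:moderate}, now with $V=\F_p$. We also assume that all possible entries of $X$ are bounded in absolute value by $B\ge3$, where $n\log B\le e^{\Lambda/10}$. A prime is \textit{large} if it is admissible and exceeds $e^\Lambda$.

The usual way to obtain independent rows from a symmetric matrix is to reserve some columns and give up the corresponding rows. In the sparse case this gives up too many rows. The next lemma uses H\"older's inequality to give up only $\lceil\lambda n\rceil$.

\begin{lemma}\label{lem:decouple}
Let $I,J\subset[n]$ be disjoint, with $|I|\ge2$. Let $v\in\F_p^n$, and let $v'$ be $v$ with the coordinates in $J$ replaced by zero. Conditionally on the rows of $X$ indexed by $J$, the probability that $(Xv)_j=0$ for all $j\in I$ is at most $e^{2n}\rho(v')^{|I|-\lceil\lambda n\rceil}$.
\end{lemma}
\begin{proof}
Let $I'=[n]\setminus J$. For $y\in\F_p^n$ supported on $I$, put $h_{ij}=h(d_{ij}(y_iv_j+y_jv_i))$. By Fourier inversion, the probability is at most
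\[
Z=\avg_y\exp\Big(-\lambda\sum_{i<j,\ i,j\in I'}h_{ij}\Big).
\]
Let $N=\lceil\lambda n\rceil$ and $\theta=\lambda|I'|/(2N)\le1/2$. Let $\mathbf i=(i_1,\dots,i_N)$ be uniform in $(I')^N$. Then
\[
\lambda\sum_{i<j,\ i,j\in I'}h_{ij}\ge\E_{\mathbf i}\Big[\theta\sum_{j\in I\setminus\mathbf i}\sum_{l=1}^Nh_{i_lj}\Big].
\]
H\"older's inequality therefore gives
\[
\log Z\le\E_{\mathbf i}\Big[\log\avg_y\prod_{j\in I\setminus\mathbf i}\prod_{l=1}^Ne^{-\theta h_{i_lj}}\Big].
\]
Once the $y_{i_l}$ are fixed, the average factors over $j$. The function $e^{-\theta h}$ has nonnegative Fourier coefficients, so each factor is largest when the $y_{i_l}$ vanish. Thus the $j$th factor is at most
\[
F_j(\mathbf i)=\avg_{t\in\F_p}\prod_le^{-\theta h(d_{i_lj}v_{i_l}t)}.
\]
Using $e^{-x}\le1-x/2$ on $[0,1]$, we get
\[
\E[F_j(\mathbf i)\mid j\notin\mathbf i]\le\avg_t\exp\Big(-\mu\sum_{i\in I'\setminus\{j\}}h(d_{ij}v_it)\Big)\le e\,\rho_j(v').
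\]
The probability $q=\PP[j\notin\mathbf i]$ is the same for all $j\in I$, and $q|I|\ge|I|-N$. Jensen's inequality and the AM-GM inequality now give
\[
Z\le\prod_{j\in I}\big(e\,\rho_j(v')\big)^q\le\big(en\rho(v')/|I|\big)^{q|I|}\le e^{2n}\rho(v')^{|I|-N}.\qedhere
\]
\end{proof}

We also need a case of Chang's lemma \cite{Cha}, whose standard proof we include.

\begin{lemma}\label{lem:chang}
Let $A\subset\F_p$ have density at least $e^{-\Lambda}$. There is a set of at most $8\Lambda$ elements of $\F_p$ such that every $x$ with $\avg_{t\in A}h(xt)\le1/2$ is a combination of them with coefficients in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Among these $x$, take a maximal family $g_1,\dots,g_k$ with no nontrivial relation with coefficients in $\{0,\pm1\}$. By maximality, it represents every such $x$. Jensen's inequality and the bound $e^{u/2}\le\cosh\frac12+u\sinh\frac12$ for $|u|\le1$ give
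\[
e^{-\Lambda}e^{k/4}\le\avg_{t\in\F_p}\prod_le^{\cos(2\pi g_lt/p)/2}\le(\cosh\tfrac12)^k\le e^{k/8}.\qedhere
\]
\end{proof}

Next we explain how to treat infinitely many primes together. Let $\Pi=\prod_{i<j}|d_{ij}|$. Call a matrix \textit{tame} if it has at most $n$ columns and its entries lie in $\Pi^{-1}\Z\cap[-2nB,2nB]$. A tame matrix $Y$ can be reduced modulo any large prime. Call such a prime \textit{exceptional} for $Y$ if the rank drops on reduction. An exceptional prime divides a fixed nonzero minor of $\Pi Y$. So there are $O(n^3\log B)$ of them, which is less than $e^\Lambda-1$.

A set $J$ of rows \textit{spans $Y$ at $p$} if the submatrix $Y_J$ has the same row space as $Y$ both over $\Q$ and over $\F_p$. If $Y$ has $q$ columns, there is always such a $J$ with $|J|\le2q$.

\begin{lemma}\label{lem:primes}
Consider pairs $(p,u)$ with $p$ large and $u\in\F_p^q$.
\begin{enumerate}
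\item Let $Y$ be a tame $N\times q$ matrix. As $(p,u)$ varies, the set of rows of $Y$ that annihilate $u$ takes at most $(N+1)^{2q}e^\Lambda$ values.
\item Let $Y$ be a random tame matrix with $q$ columns, and let $J$ be a fixed set of rows such that $Y_J$ is measurable for a $\sigma$-algebra $\mathcal F$. Let $\cV$ be a set of pairs, each satisfying $\PP[Yu=0\mid\mathcal F]\le\theta$. Then the probability that some $(p,u)\in\cV$ has $Yu=0$, with $J$ spanning $Y$ at $p$, is at most $e^\Lambda\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $p$ is not exceptional for $Y_J$. Then any row of $Y$ in the rational span of $Y_J$ also lies in its span modulo $p$, because reduction cannot increase rank.

For (1), let $Z$ be the set of rows annihilating $u$. Choose $J\subset Z$ spanning $Y_Z$ at $p$, with $|J|\le2q$. Then $Z$ is the set of rows in the span of $Y_J$ modulo $p$. If $p$ is not exceptional for $Y_J$, then $Z$ is also the set of rows in the rational span of $Y_J$. So each $J$ gives at most $e^\Lambda$ sets $Z$.

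For (2), condition on $\mathcal F$ and consider the pairs in $\cV$ with $Y_Ju=0$. Select one such pair for each exceptional prime of $Y_J$ that occurs. Select one more with a nonexceptional prime, if there is one. Suppose the event holds with witness $(p,u)$. If $p$ is exceptional, then $Y$ annihilates the selected vector for $p$. Otherwise, the first paragraph shows that $Y$ annihilates the selected vector with nonexceptional prime. A union bound over the selected pairs finishes the proof.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $\tau=20e^{-\Lambda}$. With probability at least $1-e^{-\Lambda}$, there is no large prime $p$ and nonzero $v\in\F_p^n$ such that
\[
v_n=0,\qquad (Xv)_j=0\ \text{ for all }j<n,\qquad\rho(v)\ge\tau.
\]
\end{proposition}
\begin{proof}
Put $K_1=K_0+200$.

\textit{Step 1: vectors of small support.} Suppose $v$ has support $S$ of size $s<K_1/\mu$. Let $Y$ be the submatrix of $X$ with rows $[n-1]\setminus S$ and columns $S$. Its rows are independent, and some set $J$ of at most $2s$ rows spans it at $p$. Fix $S$ and $J$, and let $\cV$ consist of the pairs $(p,u)$ in which $u$ has no zero coordinate. By \eqref{eq:row}, Lemma~\ref{lem:primes}(2) applies with $\theta=\kappa(s)^{n/2}\le e^{-\mu ns/(4K_1)}$. So these vectors account for probability at most
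\[
\sum_{s\ge1}(n+1)^{3s}e^\Lambda e^{-\mu ns/(4K_1)}\le e^{-2\Lambda}.
\]
From now on, $v$ has at least $K_1/\mu$ nonzero coordinates.

\textit{Step 2: separating the structured coordinates.} Start with $S$ equal to the support of $v$. Suppose $S\ne\emptyset$ and, for some $j$, the set
\[
A=\Big\{t\in\F_p:\ \avg_{i\in S}h(d_{ij}v_it)\le\tfrac14\Big\}
\]
has density greater than $\tau/2$. Then at least half of the $i\in S$ satisfy $\avg_{t\in A}h(d_{ij}v_it)\le1/2$. Remove these indices from $S$, record the elements given by Lemma~\ref{lem:chang}, and repeat. The process stops after at most $1+\log_2n$ rounds.

Pad the recorded elements with zeros to form $g\in\F_p^k$, consisting of $\lfloor1+\log_2n\rfloor$ blocks of length $\lfloor8\Lambda\rfloor$. Thus $k=O(\Lambda\log n)$. Let $\cL$ be the set of rational linear forms $d_{ij}^{-1}\sum_l\sigma_lg_l$, where $i,j\in[n]$ and $\sigma\in\{0,\pm1\}^k$ is supported on one block. The set $\cL$ does not depend on $p$ or $v$, and $|\cL|\le n^33^{8\Lambda}\le e^{12\Lambda}$. For each $i$ outside the final set $S$, we have $v_i=\ell(g)$ for some $\ell\in\cL$.

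Let $s=|S|$, and let $J$ be any set disjoint from $S$. Let $v'$ and $w$ be obtained from $v$ by replacing the coordinates in $J$, respectively $S\cup J$, by zero. The stopping rule gives $\rho(v')\le e^{-\mu s/4}\rho(w)+\tau/2$. Since $\rho(v')\ge\rho(v)\ge\tau$, we obtain
\begin{equation}\label{eq:split}
\tau\le\rho(v')\le2e^{-\mu s/4}\rho(w).
\end{equation}
In particular, $s\le4\Lambda/\mu\le4n/K$.

\textit{Step 3: sorting the pairs $(p,g)$ into classes.} Consider the forms $\ell-\ell'$ with $\ell,\ell'\in\cL$, together with the forms
\[
\sum_{i=1}^n\sigma_id_{ij}\ell_i\qquad\Big(j\in[n],\ \ \ell_i\in\cL,\ \ \sigma\in\Z^n,\ \ \sum_i|\sigma_i|\le3\mu n\Big).
\]
There are $e^{O(\Lambda\mu n)}$ of them, and they are the rows of a tame matrix. Put two pairs $(p,g)$, with $p$ large, in the same \textit{class} if the same forms vanish on them. By Lemma~\ref{lem:primes}(1) and \eqref{eq:H}, the number of classes is $e^{O(k\Lambda\mu n)}=e^{o(n)}$.

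In each class, fix a representative $(p_0,g_0)$. Also fix $\cL_0\subset\cL$ that contains the zero form and has exactly one form for each value taken at $g_0$. Then $\cL_0$ has the same property at every pair $(p,g)$ in the class.

Given $\ell_1,\dots,\ell_n\in\cL_0$, compare $w=(\ell_i(g))_i$ with $w_0=(\ell_i(g_0))_i$. These vectors have the same support. Let $\sigma_1,\dots,\sigma_n$ be independent, each a difference of two independent Poisson variables of mean $\mu/2$. Fourier inversion gives
\[
\rho_j(w)=\PP\Big[\sum_i\sigma_id_{ij}w_i=0\Big],
\]
and likewise for $w_0$. The two events coincide when $\sum_i|\sigma_i|\le3\mu n$, which fails with probability at most $e^{-\mu n}$. Hence
\begin{equation}\label{eq:transfer}
|\rho(w)-\rho(w_0)|\le\tau/2.
\end{equation}

\textit{Step 4: the union bound.} Suppose $(p,v)$ satisfies the conditions of the proposition. Steps 2 and 3 give a set $S$, a class, and forms $\ell_i\in\cL_0$ with $v_i=\ell_i(g)$ for $i\notin S$. These define a rational $n\times(s+k)$ matrix $M$ with $v=Mu$, where $u=(v_S,g)$. Let $Y$ consist of the rows of $XM$ indexed by $[n-1]\setminus S$. Then $Y$ is tame and $Yu=0$. Choose $J$ spanning $Y$ at $p$, with $|J|\le2(s+k)$.

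Now fix data $S$, $J$, a class and $(\ell_i)$ that can arise in this way. Let $w_0$ have coordinates $\ell_i(g_0)$ outside $S\cup J$ and zero on $S\cup J$. By Step 3,
\begin{equation}\label{eq:data}
\rho(w_0)\ge\tau/2\ge10/p_0,\qquad|\operatorname{supp}w_0|+3s+2k\ge K_1/\mu.
\end{equation}
Let $\cV$ be the set of all $(p,u)$ for which $(p,g)$ lies in the given class and $v=Mu$ satisfies \eqref{eq:split}. For these pairs, $\rho(w)\ge\tau$, so \eqref{eq:transfer} gives $\rho(w)\le2\rho(w_0)$. Apply Lemma~\ref{lem:decouple} with $I=[n-1]\setminus(S\cup J)$. It shows that Lemma~\ref{lem:primes}(2) applies with
\[
\theta=e^{2n}\,\tau^{-(s+|J|+1+\lceil\lambda n\rceil)}\big(4e^{-\mu s/4}\rho(w_0)\big)^n.
\]

For a given $s$, there are $e^{O(s\Lambda)+o(n)}$ choices of $S$, $J$, the class and $(\ell_i)_{i\in J}$. The remaining forms are determined by $w_0$. The power of $\tau$ in $\theta$ is also $e^{O(s\Lambda)+o(n)}$. Since $\mu n\ge K\Lambda$, the total probability for this $s$ is at most
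\begin{equation}\label{eq:total}
e^{5n-\mu sn/8}\max\sum_{w_0}\rho(w_0)^n.
\end{equation}
Here the maximum is over classes, and the sum is over $w_0\in\cL_0(g_0)^n$ satisfying \eqref{eq:data}.

By Lemma~\ref{lem:count}, the spread vectors contribute at most $e^{-10n}$ to the sum. There are at most $(1+n|\cL|)^{K_0/\mu}\le e^n$ other vectors. Since $k\le1/\mu$, \eqref{eq:data} shows that these occur only when $\mu s\ge66$. So \eqref{eq:total} is at most $2e^{-2n}$. Summing over $s$ and adding the bound from Step 1 proves the proposition.
\end{proof}

We now expose the matrix one row and column at a time, as in \cite{CTV}, and track the primes dividing the determinant, as in \cite{NW22,NW25}.

\begin{proposition}\label{prop:large}
Suppose also that $2K\Lambda\le\mu n$. With probability at least $1-e^{-\Lambda/2}$, we have $\det X\ne0$ and $X$ has corank at most $1$ modulo every large prime.
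\end{proposition}
\begin{proof}
For $n/2\le m\le n$, the upper-left $m\times m$ corner $X^{(m)}$ and its transpose are two-point matrices satisfying \eqref{eq:H}. At most $n^2\log_2(2B)$ primes are inadmissible. So by Chebyshev's estimate, there is an admissible prime in $[e^\Lambda/2,e^\Lambda]$. Proposition~\ref{prop:moderate} then gives $\PP[\det X^{(m)}=0]\le6e^{-\Lambda}$.

Let $m<n$, and apply Proposition~\ref{prop:structure} to $X^{(m+1)}$ and its transpose. With probability at least $1-8e^{-\Lambda}$, the matrix $X^{(m)}$ is nonsingular, and each of its nonzero left or right kernel vectors $v$ modulo a large prime has $\rho_{m+1}(v)\le n\tau$. Condition on such a value of $X^{(m)}$.

At most $n\log_2(nB)$ primes divide $\det X^{(m)}$. For each large one, choose a nonzero right kernel vector and a nonzero left kernel vector. By Fourier inversion, the new row annihilates the first with probability at most $n\tau$. The same bound holds for the new column and the second. If neither event occurs, the rank modulo $p$ rises by two, so the corank falls by one.

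The total failure probability over all $m$ is $O(n^3\log(nB)e^{-\Lambda})$, which is at most $e^{-\Lambda/2}$. Outside the failure event, for every large prime, a positive corank falls by one at each step. A zero corank can rise to at most one. The corank starts at no more than $\lceil n/2\rceil$, and there are $\lfloor n/2\rfloor$ steps. So it ends at no more than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By decreasing $\alpha$, we may assume $n\alpha\le n^{1/4}$. Put $\Lambda=10\log(n\log(B+1))$. If $c'$ is small enough, Propositions~\ref{prop:moderate} and~\ref{prop:large} apply to all two-point matrices with entries bounded by $B+1$.

For $y<p\le e^\Lambda$, Lemma~\ref{lem:twopoint} and Proposition~\ref{prop:moderate} show that $\coker(X)_p$ is noncyclic with probability at most $3/p^2$. These bounds sum to at most $3/y$.

For the remaining primes, use Lemma~\ref{lem:twopoint} at the prime $2$ to realize $X$ as a two-point matrix with random parameters. By Proposition~\ref{prop:large}, with probability at least $1-e^{-\Lambda/2}$, we have $\det X\ne0$ and $\coker(X)_p$ is cyclic for every $p>e^\Lambda$ that divides no $d_{ij}$.

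Finally, fix $i<j$, and condition only on $d_{ij}$ and $X_{ij}$. The other entries keep their original laws. Let $p>e^\Lambda$ be one of the at most $\log_2(2B)$ primes dividing $d_{ij}$. Add the same independent fair bit to $X_{ij}$ and $X_{ji}$. The result is an $\alpha$-balanced $C$-symmetric matrix with entries bounded by $B+1$. By Lemma~\ref{lem:twopoint} at $p$ and Proposition~\ref{prop:large}, it has corank at least $2$ modulo $p$ with probability at most $e^{-\Lambda/2}$. It equals $X$ when the bit is zero, so the corresponding conditional probability for $X$ is at most $2e^{-\Lambda/2}$.

Altogether, singularity and the primes above $e^\Lambda$ account for probability at most
\[
\big(1+n^2\log_2(2B)\big)e^{-\Lambda/2}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We first reduce to bounded entries. For each $i\le j$, fix a value of the $(i,j)$ entry for which both it and the $(j,i)$ entry are bounded by $B_n$. Whenever either bound fails, replace the $(i,j)$ entry by this value plus an independent fair bit, and adjust the $(j,i)$ entry to keep the matrix $C_n$-symmetric. The new matrix is $(\alpha_n/2)$-balanced, has entries bounded by $B_n+1$, and equals $X_n$ with probability $1-o(1)$. If $c$ is small enough, Theorems~\ref{thm:local} and~\ref{thm:tail} both apply to it.

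Let $y\ge5000$ be an integer exceeding all primes in $P$, and let $P'$ be the set of primes up to $y$. By Theorem~\ref{thm:tail}, outside probability $3/y+o(1)$, the cokernel is finite and is cyclic at all primes above $y$. By Proposition~\ref{prop:cyclic}, $\Gamma_{C_n}$ is cyclic at all these primes outside probability $O(1/y)$. On these events, the two pairs in the theorem are the same function of the respective $P'$-parts. By Theorem~\ref{thm:local}, their distance is $O(1/y)+o(1)$. Now let $y\to\infty$.

A finite group $A$ is cyclic exactly when $A^\flat=0$, so the last formula follows from Proposition~\ref{prop:cyclic}.
\end{proof}

\section{Examples}\label{sect:examples}

\begin{example}[Changing a few entries]\label{ex:few}
Take a symmetric matrix whose entries on and above the diagonal are independent Bernoulli variables of mean $\alpha_n$, where $(2/c)(\log n)/n\le\alpha_n\le1/2$. Add $1$ in the positions $(1,2),(3,4),\dots,(2r-1,2r)$. At every prime, the type consists of $r$ zeros followed by infinities. So each fixed $r$ gives a different limiting law, and the cokernel is cyclic with limiting probability $\prod_p\gamma_p(r)$.

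For $r=0$, this is $\prod_{k\ge1}\zeta(2k+1)^{-1}\approx0.794$, the constant found in \cite{NW25} for dense symmetric matrices. Changing a single entry raises it to
\[
\prod_p(1+p^{-3}-p^{-4}-p^{-5})\prod_{k\ge1}\zeta(2k+1)^{-1}\approx0.844.
\]
If $r=r_n\to\infty$, however slowly, the limit is
\[
\prod_p\Big(1+\frac1{p(p-1)}\Big)\prod_{k\ge2}\zeta(k)^{-1}\approx0.847,
\]
which is the constant found in \cite{NW22} for matrices without symmetry.
\end{example}

\begin{example}[Sharpness of the local threshold]
In Example~\ref{ex:few}, take instead $n\alpha_n=\log n+b$ for a constant $b$, and $r_n=o(n)$. As with isolated vertices of a random graph, the number of zero rows converges to a Poisson variable of mean $e^{-b}$. So $\coker(X_n)_p$ is infinite with probability bounded away from zero, and the conclusion of Theorem~\ref{thm:local} fails. This obstruction is well known; see \cite{JLY,S2}.
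\end{example}

\begin{example}[Sharpness of the relation between size and sparsity]\label{ex:size}
Suppose $\log n\le n\alpha\le n/2$. Let $N=\lceil e^{5n\alpha}\rceil$, and let $m$ be the product of the first $N$ primes. Choose $\xi_0\in\{0,\dots,m-1\}$ so that its residues modulo these primes are independent Bernoulli variables of mean $\alpha$. Let $\xi=\xi_0+m\beta$, where $\beta$ is an independent fair bit. Then $\xi$ is $\alpha$-balanced and bounded by $B=2m$. Since $\log B=O(N\log N)$, we have $\log(n\log B)\le7n\alpha$ for large $n$.

Let $X$ be symmetric, with independent copies of $\xi$ on and above the diagonal. Modulo each of the $N$ primes, its first two rows vanish with probability $(1-\alpha)^{2n-1}\ge e^{-4n\alpha}$. These events are independent, so $\coker(X)$ is cyclic with probability at most $\exp(-e^{n\alpha})$. On the other hand, the product in Theorem~\ref{thm:global} is bounded away from zero by Proposition~\ref{prop:cyclic}.

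Thus a bound on the size of the entries is necessary, and \eqref{eq:hyp} is optimal up to the value of $c$ throughout the range $\log n\le n\alpha\le n^{1/4}$. Adding $1$ in the positions $(3,4),(5,6),\dots$ gives the same failure with $C$ of rank at least $n-3$ modulo every prime.
\end{example}

\end{document}
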